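\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\qlbar}{\overline{\B{Q}}_{\ell}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
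\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\form}[1]{(\ref{Eq:#1})}
\newcommand{\re}[1]{\ref{E:#1}}
\newcommand{\rl}[1]{Lemma~\ref{L:#1}}
\newcommand{\rp}[1]{Proposition~\ref{P:#1}}
\newcommand{\rt}[1]{Theorem~\ref{T:#1}}

\begin{document}

\title[A local proof of the endoscopic decomposition]
{A local proof of the endoscopic decomposition of elliptic Fargues--Scholze $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan and Varshavsky showed that the spectral action splits the characters of an elliptic
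Fargues--Scholze $L$-packet into endoscopic pieces. They treat elliptic elements first, and reach the
remaining ones through a theorem of Arthur, which depends on the global trace formula and on the
fundamental lemma. We give a short local proof, which treats all strongly regular elements at once
and makes no use of Arthur's results.
\end{abstract}
\maketitle

\tableofcontents

\section*{Formulation of results}

\begin{Emp}
{\bf Notation.}
(a) We fix a finite extension $F$ of $\B{Q}_p$, with residue field of order $q$, Galois group $\Gm$ and
Weil group $W_F$, and a prime $\ell\neq p$. Coefficients are in $\qlbar$ unless another ring is specified.

\smallskip

(b) Throughout, $G$ is a connected reductive $F$-group with dual group $\wh{G}$, and
\[
\ov{G}:=\wh{G}/Z(\wh{G})^{\Gm}.
\]
We write $G^{\sr}$ for the strongly regular semisimple locus, and $\nu:G\to\fc:=G/\!/G$ for the quotient by
conjugation.

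\smallskip

(c) The characters $\chi_{\pi}$ of smooth irreducible representations span a space $\Theta(G(F))$ of
generalized functions. Its elements are locally constant on $G^{\sr}(F)$.
\end{Emp}

\begin{Emp} \label{E:packets}
{\bf Elliptic packets and their decomposition.}
(a) Let $\varphi:W_F\to{}^LG(\qlbar)$ be a semisimple $L$-parameter with centralizer
$S_{\varphi}\subseteq\wh{G}$. We assume that it is {\em elliptic}, so that
$\ov{S}_{\varphi}:=S_{\varphi}/Z(\wh{G})^{\Gm}$ is a finite subgroup of $\ov{G}$. Let $\Pi_{\varphi}$ be the set of
irreducible representations of $G(F)$ whose Fargues--Scholze parameter \cite{FS} is $\varphi$, and let
$\Theta_{\varphi}$ be the span of their characters.

\smallskip

(b) Through the spectral action, $\Theta_{\varphi}$ is a module over the algebra of class functions on
$\ov{S}_{\varphi}$ (the definition is recalled in Section~\re{action}). Thus each $f\in\Theta_{\varphi}$ is the sum
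of its components $f_{[\ka]}:=1_{[\ka]}(f)$, where $[\ka]$ runs over the conjugacy classes of $\ov{S}_{\varphi}$.

\smallskip

(c) A class $[\ka]$ also determines an endoscopic datum $\C{E}_{\varphi,[\ka]}$, and with it a notion of
stability (see Section~\re{estable}).
\end{Emp}

Our purpose is to give a new proof of the following theorem of Kazhdan and Varshavsky
\cite[Theorem~0.6]{KV}.

\begin{Thm} \label{T:main}
Let $\varphi$ be an elliptic $L$-parameter. Then $f_{[\ka]}$ is an $\C{E}_{\varphi,[\ka]}$-stable generalized
function for all $f\in\Theta_{\varphi}$ and all conjugacy classes $[\ka]\subseteq\ov{S}_{\varphi}$.
\end{Thm}

\begin{Emp}
{\bf Earlier work.}
(a) The case $[\ka]=1$ is due to Fu \cite{Fu}, who credits Scholze with the idea of combining a Hecke
eigenproperty with the character formula of Hansen--Kaletha--Weinstein \cite[Theorem~6.5.2]{HKW}.
We keep the eigenproperty. From \cite{KV} we take the use of class functions and the passage to a
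connected center by a $z$-embedding.

\smallskip

(b) The character formula of \cite{HKW} concerns elliptic elements only. For this reason both \cite{Fu} and
\cite{KV} end with an appeal to Arthur's theorem on elliptic virtual characters (\cite{Ar},
\cite[Chapter~XI]{MW}). Its proof is global, and requires endoscopic transfer, hence the fundamental lemma.

\smallskip

(c) The closest work on non-elliptic elements is that of Gulotta \cite{Gu}. He shows that the strongly
regular part of the inertia stack of each stratum is open in the inertia stack of $\Bun_G$, and extends the
formula of \cite{HKW} to all strongly regular elements for certain local shtuka spaces. \rl{chart}(a) below
is a form of his openness theorem. Our new observation is that stability does not require such a
character formula: the vanishing statement of \rp{van} is enough, and it holds for all Hecke operators.
\end{Emp}

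\begin{Emp}
{\bf Outline of the argument.}
(a) Let $\gm\in G^{\sr}(F)$ have centralizer $T$. The Fourier coefficients of a character on the stable class
of $\gm$ are indexed by the connected components $Y$ of $\wh{T}^{\Gm}/Z(\wh{G})^{\Gm}$. A class function $h$ on
$\ov{G}$ acts on characters by a Hecke operator, which multiplies $f_{[\ka]}$ by $h(\ka)$. We show that
{\em this operator kills the $Y$-th coefficient whenever $h$ vanishes on $Y$}. Hence only those $Y$ which
meet the conjugacy class of $\ka$ occur in $f_{[\ka]}$. When $Z(G)$ is connected, this is the theorem.

\smallskip

(b) The reason for the vanishing is that a $G$-bundle with an automorphism stably conjugate to $\gm$ is
just a $T$-bundle. So the characteristic class of a sheaf on $\Bun_G$ extends its character from the stable
class of $\gm$ to the group $X_*(T)_{\Gm}$ of all $T$-bundles, where Hecke operators act by convolution.
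For non-elliptic $\gm$ this extension has unknown values at unstable bundles, but they cancel.

\smallskip

(c) Thus Arthur's theorem, the theory of elliptic tempered characters and \cite[Theorem~6.5.2]{HKW} are
together replaced by Section~\ref{S:van}. From \cite{HKW} we use only the general trace formalism and the
local terms, listed in Section~\re{cc}, on which the earlier proofs also depend. Nor do we need to compare
whole packets along a $z$-embedding.
\end{Emp}

\begin{Emp}
{\bf Plan of the paper.}
Section~\ref{S:stab} contains the definition of $\C{E}$-stability and two lemmas about it.
Section~\ref{S:main} derives \rt{main} from Propositions~\ref{P:van} and~\ref{P:res}. These are proved in
Sections~\ref{S:van} and~\ref{S:res}, after a reminder on the spectral action in Section~\ref{S:spec}.
\end{Emp}

\section{$\C{E}$-stability} \label{S:stab}

\begin{Emp} \label{E:stconj}
{\bf Fourier coefficients on a stable class.} Let $\gm\in G^{\sr}(F)$, and let $T$ be its centralizer.

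\smallskip

(a) Put $A_{\gm}:=\Ker[H^1(F,T)\to H^1(F,G)]$. An element $a\in A_{\gm}$ is the class of a cocycle
$\sigma\mapsto g^{-1}\sigma(g)$ with $g\in G(\ov{F})$. The embedding $\iota_a:=\Ad g:T\hra G$ is defined over $F$,
and the elements $a\gm:=\iota_a(\gm)$ represent the $G(F)$-conjugacy classes in the stable class of $\gm$.

\smallskip

(b) The diagonalizable group $\fK_{\gm}:=\wh{T}^{\Gm}/Z(\wh{G})^{\Gm}$ has character group
$\Ker[X_*(T)_{\Gm}\to\pi_1(G)_{\Gm}]$. By Tate--Nakayama duality and \cite{Ko1}, the torsion subgroup of the
latter is $A_{\gm}$. We get a pairing $\lan-,-\ran$ of $A_{\gm}$ with $\fK_{\gm}$, which identifies the
characters of $A_{\gm}$ with the connected components $Y$ of $\fK_{\gm}$.

This pairing depends on a universal choice of sign, and reversing the choice exchanges $\ka$ with $\ka^{-1}$.
We fix it in Section~\re{torus}(a), so as to agree with \cite{KV}.

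\smallskip

(c) For an invariant function $f$ on $G^{\sr}(F)$, put
\[
f(\gm,Y):=\sum_{a\in A_{\gm}}\lan a,Y\ran^{-1}f(a\gm),\quad\text{so that}\quad
f(a\gm)=\frac{1}{|A_{\gm}|}\sum_{Y}f(\gm,Y)\lan a,Y\ran.
\]

(d) The inclusion $T\subseteq G$ determines a $\Gm$-stable $\wh{G}$-conjugacy class of embeddings
$j:\wh{T}\hra\wh{G}$, which we call {\em admissible}. Each of them embeds $\fK_{\gm}$ in $\ov{G}$. The restriction
to $\fK_{\gm}$ of a class function on $\ov{G}$ does not depend on $j$.
\end{Emp}

\begin{Emp} \label{E:estable}
{\bf $\C{E}$-stable functions} (see \cite[Sections~1.6--1.8]{KV}).
Let $\ka\in\ov{S}_{\varphi}$. The datum $\C{E}=\C{E}_{\varphi,[\ka]}$ consists of the image of $\ka$ in
$\wh{G}^{\ad}$, its connected centralizer $\wh{H}\subseteq\wh{G}$, and the outer Galois action on $\wh{H}$ given by
$\Ad\varphi$.

\smallskip

(a) For $\xi\in\fK_{\gm}$, one writes $(\gm,\xi)\in\C{E}$ if there is an admissible $j$ such that $j(\xi)$ and $\ka$
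have the same image in $\wh{G}^{\ad}$, and
\[
j_w:=\Ad\varphi(w)\circ j\circ w^{-1}
\]
is $\wh{H}$-conjugate to $j$ for all $w\in W_F$.

\smallskip

(b) A locally constant invariant function $f$ on $G^{\sr}(F)$ is {\em $\C{E}$-stable} if, for each $\gm$, the
function $a\mapsto f(a\gm)$ is a linear combination of characters $\lan-,\xi\ran$ with $(\gm,\xi)\in\C{E}$.

\smallskip

(c) An element of the Hecke algebra of $G(F)$ is {\em $\C{E}$-unstable} if it pairs to zero with each
$\C{E}$-stable function on $G^{\sr}(F)$ having closed support in $G(F)$. An invariant generalized function
is {\em $\C{E}$-stable} if it annihilates all $\C{E}$-unstable elements.
\end{Emp}

The next two lemmas are standard.

\begin{Lem} \label{L:conn}
Suppose that $Z(G)$ is connected. If the image of $\xi\in\fK_{\gm}$ in $\ov{G}$ is conjugate to $\ka$, then
$(\gm,\xi)\in\C{E}_{\varphi,[\ka]}$.
\end{Lem}

\begin{proof}
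Choose an admissible $j$ with $j(\xi)=\ka$, and a lift $\wt{\xi}\in\wh{T}^{\Gm}$ of $\xi$. Then
$\wt{\ka}:=j(\wt{\xi})$ lies in $S_{\varphi}$, so $j_w(\wt{\xi})=\wt{\ka}$ for all $w$. As $j_w$ is admissible, we
have $j_w=\Ad g\circ j$ for some $g\in\wh{G}$, and this $g$ centralizes $\wt{\ka}$. Since $Z(G)$ is connected,
$\wh{G}^{\der}$ is simply connected. Hence the centralizer of $\wt{\ka}$ is connected
\cite[Theorem~8.1]{St}, and $g\in\wh{H}$.
\end{proof}

\begin{Lem} \label{L:int}
If the restriction of $f\in\Theta(G(F))$ to $G^{\sr}(F)$ is $\C{E}$-stable, then so is $f$.
\end{Lem}

\begin{proof}
Identify $\qlbar$ with $\B{C}$. By Harish-Chandra \cite{HC}, $f$ is a locally integrable function. The locus
$G^{\sr}$ is the preimage under $\nu$ of an open subvariety $\fc^{\sr}$. Write $\fc^{\sr}(F)$ as an increasing union
of compact open sets $C_m$. Each $f_m:=f\cdot(1_{C_m}\circ\nu)$ is $\C{E}$-stable and has closed support in $G(F)$.
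So for $\C{E}$-unstable $\psi$, dominated convergence gives $\lan f,\psi\ran=\lim_m\lan f_m,\psi\ran=0$.
\end{proof}

\begin{Emp}
{\bf Remark.} In \rl{conn} one cannot replace $\ov{G}$ by $\wh{G}^{\ad}$. Let $SL_2\hra G$ be a $z$-embedding
(Section~\re{zemb}). For every elliptic $\gm$ the group $\fK_{\gm}$ has order two, and all elements of order two in
$\wh{G}^{\ad}=PGL_2$ are conjugate. But the endoscopic datum remembers the quadratic field attached to $\gm$.
For this reason we work with $\ov{G}$ where \cite[Sections~1.8(c) and~2]{KV} work with $\wh{G}^{\ad}$.
\end{Emp}

\section{Proof of the Main Theorem} \label{S:main}

\begin{Emp} \label{E:ops}
{\bf Hecke operators on characters.} Each regular class function $h$ on $\ov{G}$ defines an endomorphism
$\sT_h$ of $\Theta(G(F))$, depending linearly on $h$ (Section~\re{hecke}(c)). On $\Theta_{\varphi}$ it coincides with
the action of $h|_{\ov{S}_{\varphi}}$ (Section~\re{action}(c)). Therefore
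\begin{equation} \label{Eq:eigen}
\sT_h f_{[\ka]}=h(\ka)\,f_{[\ka]}\qquad\text{for all }f\in\Theta_{\varphi}.
\end{equation}
\end{Emp}

The following result, in which $\gm$ need not be elliptic, is proved in Section~\ref{S:van}.

\begin{Prop} \label{P:van}
Let $\gm\in G^{\sr}(F)$, let $Y$ be a connected component of $\fK_{\gm}$, and let $h$ be a regular class function
on $\ov{G}$ vanishing on $Y$. Then $(\sT_hf)(\gm,Y)=0$ for every linear combination $f$ of supercuspidal
characters.
\end{Prop}

\begin{Emp} \label{E:zemb}
{\bf $Z$-embeddings.} By \cite[Corollary~5.3 and Fact~5.5]{Ka}, there is an exact sequence
\[
1\lra G\overset{\eta}{\lra}G_1\lra R\lra 1
\]
of connected reductive $F$-groups such that $R$ is a torus, $Z_1:=Z(G_1)$ is connected, and $Z_1(F)\to R(F)$ is
onto. In particular, $G_1(F)=Z_1(F)G(F)$. So an irreducible representation of $G(F)$ extends to $G_1(F)$: it is
enough to extend its central character to $Z_1(F)$. Dually, $\wh{G}=\wh{G}_1/\wh{R}$.
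\end{Emp}

The following result is proved in Section~\ref{S:res}.

\begin{Prop} \label{P:res}
Let $\pi_1$ be an extension of $\pi\in\Pi_{\varphi}$ to $G_1(F)$.

\smallskip

(a) The parameter of $\pi_1$ is represented by a lift $\varphi_1$ of $\varphi$, and
$\ov{S}_{\varphi_1}\to\ov{S}_{\varphi}$ is an isomorphism. In particular, $\varphi_1$ is elliptic.

\smallskip

(b) For each class $[\ka]$ in this group, the functions $(\chi_{\pi_1})_{[\ka]}$ and $(\chi_{\pi})_{[\ka]}$ agree on
$G^{\sr}(F)$.
\end{Prop}

\begin{Emp}
\begin{proof}[Proof of \rt{main}]
By \rl{int}, it is enough to check the condition of Section~\re{estable}(b) at a given $\gm\in G^{\sr}(F)$.

\smallskip

{\bf Step 1.} Suppose that $Z(G)$ is connected. Let $Y$ be a component of $\fK_{\gm}$ containing no $\xi$ with
$(\gm,\xi)\in\C{E}_{\varphi,[\ka]}$. We must show that $f_{[\ka]}(\gm,Y)=0$.

Embed $Y$ in a maximal torus of $\ov{G}$ by an admissible $j$. The union of its translates under the Weyl group is
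closed, and by \rl{conn} it contains no conjugate of $\ka$. By Chevalley's restriction theorem, there is a
regular class function $h$ on $\ov{G}$ with $h|_Y=0$ and $h(\ka)=1$. The members of $\Pi_{\varphi}$ are
supercuspidal, because parameters are compatible with parabolic induction \cite[Corollary~IX.7.3]{FS}.
So \form{eigen} and \rp{van} give
\[
f_{[\ka]}(\gm,Y)=(\sT_hf_{[\ka]})(\gm,Y)=0.
\]

{\bf Step 2.} For general $G$, we may assume by linearity that $f=\chi_{\pi}$. Take $\pi_1$ and $\varphi_1$ as in
\rp{res}. The element $\gm$ is strongly regular in $G_1$, with centralizer $T_1=TZ_1$. By \rp{res}(b) and Step~1,
the function $a\mapsto f_{[\ka]}(a\gm)$ is a combination of characters $a\mapsto\lan\eta(a),\xi_1\ran$ with
$(\gm,\xi_1)\in\C{E}_{\varphi_1,[\ka]}$. Such a character equals $\lan-,\xi\ran$, where $\xi\in\fK_{\gm}$ is the image
of $\xi_1$. Finally, $\wh{G}$, $\wh{H}$ and $\wh{T}$ are the quotients by $\wh{R}$ of the corresponding groups for
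$G_1$. So an embedding $\wh{T}_1\hra\wh{G}_1$ as in Section~\re{estable}(a) descends to one which shows that
$(\gm,\xi)\in\C{E}_{\varphi,[\ka]}$.
\end{proof}
\end{Emp}

\section{Spectral action} \label{S:spec}

This section only recalls definitions and known facts.

\begin{Emp} \label{E:hecke}
{\bf Hecke operators} (\cite[Section~IX.2]{FS}). Let $\La$ be a $\B{Z}_{\ell}[\sqrt{q}]$-algebra.

\smallskip

(a) A representation $V$ of $\wh{G}$ over $\La$ defines an endofunctor $\sT_V$ of $D_{\mathrm{lis}}(\Bun_G,\La)$,
functorially in $V$. Put $\C{G}:=\wh{G}\rtimes Q$, where $Q$ is a finite quotient of $W_F$ through which $W_F$ acts
on $\wh{G}$. If $V$ is the restriction to the diagonal $\wh{G}$ of a representation of $\C{G}^I$, for a finite set
$I$, then $W_F^I$ acts on $\sT_V$.

\smallskip

(b) Let $i:\Bun_G^1\hra\Bun_G$ be the open stratum of trivial bundles, and let $i_!=i_{\natural}$ be the extension
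by zero. Sheaves on $\Bun_G^1$ are complexes $\pi$ of smooth representations of $G(F)$, and we put
\[
V(\pi):=i^*\sT_V\,i_!\pi.
\]
This is built from pullbacks, their left adjoints and a tensor product, so it commutes with extension of
scalars in $\La$.

Call $\pi$ {\em admissible} if $\pi^K$ is a perfect complex for all open pro-$p$ subgroups $K$. In this case
$i_!\pi$ is universally locally acyclic (ULA). The functor $\sT_V$ preserves ULA objects and compact objects
\cite[Theorem~IX.2.2]{FS}. So $\pi\mapsto V(\pi)$ preserves admissibility and, for $\La=\qlbar$, finiteness of the
length of the total cohomology.

\smallskip

(c) A regular class function on $\ov{G}$ can be written uniquely as $h=\sum_kn_k\Tr(-,V_k)$, with $V_k$ distinct
irreducible representations of $\ov{G}$. We set $\sT_h\chi_{\pi}:=\sum_kn_k\chi_{V_k(\pi)}$.
\end{Emp}

\begin{Emp} \label{E:action}
{\bf The action on $\Theta_{\varphi}$} (\cite[Section~X.2]{FS}, \cite[Sections~2 and~3]{HJ}).

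\smallskip

(a) The fiber of the stack of $L$-parameters over the point $\varphi$ of its coarse moduli space is the
classifying stack of $S_{\varphi}$. So $\Rep(S_{\varphi})$ acts on the base change of
$D_{\mathrm{lis}}(\Bun_G,\qlbar)$ to this point. For $\pi\in\Pi_{\varphi}$, the sheaf $i_!\pi=i_*\pi$ lifts
canonically to the base change. Acting by $\delta\in\Rep(S_{\varphi})$, forgetting the lift and applying $i^*$, we
get a $\qlbar$-linear functor $\delta\mapsto\delta\star\pi$. Each $\delta\star\pi$ is a finite direct sum of shifts of
members of $\Pi_{\varphi}$.

\smallskip

(b) The module structure in Section~\re{packets}(b) is defined by the rule that, for
$\delta\in\Rep(\ov{S}_{\varphi})$, the class function $\Tr(-,\delta)$ sends $\chi_{\pi}$ to $\chi_{\delta\star\pi}$
(see \cite[Section~3.10]{KV}).

\smallskip

(c) The functor $\sT_V$, together with its Weil group action, is the spectral action of the tautological
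vector bundle attached to $V$. Hence there is an isomorphism
\begin{equation} \label{Eq:taut}
V(\pi)\simeq(V|_{S_{\varphi}})\star\pi,
\end{equation}
functorial in $V\in\Rep(\wh{G})$. If $V$ comes from $\C{G}^I$, the action of $w\in W_F^I$ on the left corresponds to
that of $\varphi(w)\in\End_{S_{\varphi}}(V)$ on the right.
\end{Emp}

\section{Proof of \rp{van}} \label{S:van}

Let $\C{O}$ be the ring of integers of a finite extension of $\B{Q}_{\ell}(\sqrt{q})$, and let $\La=\C{O}/\ell^n$.
We work over $\pt:=\Spd C$, where $C$ is the completion of $\ov{F}$. This base change does not affect the category
of sheaves on $\Bun_G$, and for torsion $\La$ that category is the \'etale one \cite[Chapters~V and~VII]{FS}.

\begin{Emp}
{\bf The Hecke correspondence.} Let $V$ be an irreducible representation of $\ov{G}$ of highest weight $\mu$.
We choose a $\B{Z}_{\ell}$-form of the $\wh{G}$-module $V$, and use it to define $\sT_V$ over $\C{O}$ and $\La$.
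Let $\Hck$ classify modifications $E_1\dashrightarrow E_2$ of $G$-bundles, bounded by $\mu$, at the point of the
Fargues--Fontaine curve given by $C$. The projections $p_1,p_2:\Hck\to\Bun_G$ are proper, and $p_1$ gives a
presentation
\[
\Hck=\Bun_G\times_{\C{B}}\Hck^{\loc},\qquad\C{B}:=[\pt/L^+_mG],\qquad\Hck^{\loc}:=[\Gr_{G,\leq\mu}/L^+_mG].
\]
Here $L_m^+G$ is a sufficiently large jet quotient of the positive loop group. With $\C{S}_V$ the Satake sheaf on
$\Hck^{\loc}$, which is ULA, we have $\sT_VA=p_{2*}(A\boxtimes_{\C{B}}\C{S}_V)$.
\end{Emp}

\begin{Emp} \label{E:cc}
{\bf Characteristic classes.} Let $X$ be a decent v-stack which is fine over $\pt$, in the sense of
\cite[Section~4.1]{HKW}; all stacks below are of this kind. Let $\omega_X$ be its dualizing complex, put
$\Dist(X):=H^0(X,\omega_X)$, and let $\In(X)$ be the inertia stack. A ULA complex $A$ on $X$ has a characteristic
class $\cc(A)\in\Dist(\In(X))$. We use four results of \cite{HKW}, none of which involves ellipticity.

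\smallskip

(a) {\em Functoriality} \cite[Section~4.3]{HKW}. The class $\cc(A)$ is compatible with restriction to open
substacks, and $\cc(r_*A)=\In(r)_*\cc(A)$ for proper $r$.

\smallskip

(b) {\em Characters} \cite[Sections~4.2 and~4.4]{HKW}. Let $r:Z\to X$ be a torsor under a unimodular $p$-adic
group, equipped with a Haar measure for which some open pro-$p$ subgroup has volume one. Integration along the
fibers $r_!\La\to\La$ defines a pullback
\[
r^{\sharp}:\Dist(X)=\Hom(\La,\omega_X)\lra\Hom(r_!\La,\omega_X)=\Dist(Z).
\]
When $Z$ is a locally profinite set, $\Dist(Z)$ is the dual of $C_c^{\infty}(Z,\La)$. Take for $r$ the map
$G(F)\to[G(F)/G(F)]=\In(\Bun_G^1)$. Then, for an admissible complex $\pi$, the distribution $r^{\sharp}\cc(\pi)$
is $\psi\mapsto\Tr(\psi\,dg,\pi)$.

\smallskip

(c) {\em K\"unneth formula} \cite[Section~4.5]{HKW}. One has $\omega_{\In(\C{B})}\simeq\La$ canonically. If
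$A_1,A_2$ are ULA complexes on stacks $X_1,X_2$ over $\C{B}$, then $A_1\boxtimes_{\C{B}}A_2$ is ULA, and
\[
\cc(A_1\boxtimes_{\C{B}}A_2)=\cc(A_1)\boxtimes_{\In(\C{B})}\cc(A_2).
\]
Note that on a locus where $\In(X_2)\to\In(\C{B})$ is \'etale, $\cc(A_2)$ is a locally constant function, and the
right hand side is the product of this function with the \'etale pullback of $\cc(A_1)$.

\smallskip

(d) {\em Local terms} \cite[Sections~4.6, 5 and~6.4]{HKW}. The map $\In(\Hck^{\loc})\to\In(\C{B})$ is \'etale over the
strongly regular locus. The fixed points of $t\in T(F)\cap G^{\sr}$ on $\Gr_{G,\leq\mu}$ are the points
$\la\in X_*(T)=\Gr_T$ which are weights of $V$. The value of $\cc(\C{S}_V)$ at $(t,\la)$ is
$(-1)^{\lan2\rho,\la\ran}\dim V[\la]$.

For us the sign is $+1$, because $(2\rho)(-1)\in Z(\wh{G})^{\Gm}$ acts trivially on $V$.
\end{Emp}

\begin{Emp} \label{E:torus}
{\bf $T$-bundles.} Fix $\gm\in G^{\sr}(F)$ with centralizer $T$, and put $T^{\sr}:=T\cap G^{\sr}$.

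\smallskip

(a) For $\la\in X_*(T)$ there is a $T$-bundle $P_{\la}$ such that the modifications of $T$-bundles of type $\la$ are
the $P\otimes P_{\la}\dashrightarrow P$. The map $\la\mapsto P_{\la}$ identifies $X_*(T)_{\Gm}$ with the group of
isomorphism classes of $T$-bundles, and
\[
\Bun_T=\bigsqcup_{b\in X_*(T)_{\Gm}}[\pt/T(F)]
\]
(see \cite[Section~2]{Ko2} and \cite[Chapter~III]{FS}). The bundles pulled back from $T$-torsors over $F$ form the
torsion subgroup. The resulting isomorphism $H^1(F,T)\simeq X_*(T)_{\Gm,\mathrm{tor}}$ is that of Tate--Nakayama up
to a universal sign, and it is the one we use in Section~\re{stconj}(b).

\smallskip

(b) The map $\nu:T^{\sr}\to\fc$ is \'etale. Let $U\subseteq T^{\sr}(F)$ be a compact open neighborhood of $\gm$, so
small that $\nu$ maps it homeomorphically onto an open subset of $\fc(F)$.
\end{Emp}

\begin{Lem} \label{L:chart}
(a) The map $e:U\times\Bun_T\to\In(\Bun_G)$, $(t,P)\mapsto(P\times^TG,t)$, is an open embedding.

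\smallskip

(b) The preimage of its image under $\In(p_2)$ is a disjoint union of copies of $U\times\Bun_T$, indexed by the
weights $\la\in X_*(T)$ of $V$. On the $\la$-th copy, $\In(p_2)$ is $e$, and $\In(p_1)$ is
$(t,P)\mapsto e(t,P\otimes P_{\la})$.
\end{Lem}

\begin{proof}
(a) Let $g$ be an automorphism of a $G$-bundle $E$ on the relative curve $X_S$. Then $\nu(g)$ is a map from $X_S$
to the affine variety $\fc$. Global functions on $X_S$ are continuous maps $|S|\to F$ \cite[Section~II.2]{FS}, so
$\nu(g)$ is a continuous map $|S|\to\fc(F)$. The condition that its values lie in $\nu(U)$ defines an open
substack of $\In(\Bun_G)$. On this substack, $\nu(g)=\nu(t)$ for a unique $t\in U(S)$.

The fiber of $\nu$ through a strongly regular element is a single conjugacy class, and
\[
G/T\times T^{\sr}\lra G\times_{\fc}T^{\sr},\qquad(x,t)\mapsto(xtx^{-1},t),
\]
is an isomorphism of smooth varieties. Hence the local trivializations of $E$ which carry $g$ to $t$ form a
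$T$-bundle $P\subseteq E$. The map $(E,g)\mapsto(t,P)$ is inverse to $e$.

\smallskip

(b) A point of $\In(\Hck)$ is a modification $E_1\dashrightarrow E_2$ intertwining automorphisms $g_1$ and $g_2$.
The maps $\nu(g_1)$ and $\nu(g_2)$ agree away from a Cartier divisor, hence everywhere. So if
$(E_2,g_2)=e(t,P)$, then $(E_1,g_1)=e(t,P')$ with the same $t$. By the description of $P$ and $P'$ in part~(a), the
modification is induced by a unique modification $P'\dashrightarrow P$. Conversely, each modification of
$T$-bundles commutes with $t$. Its type $\la$ is locally constant on $S$, and it is bounded by $\mu$ exactly when
$\la$ is a weight of $V$.
\end{proof}

\begin{Emp}
{\bf Hecke operators act by convolution.} For $b\in X_*(T)_{\Gm}$, let $e_b$ be the restriction of $e$ to the
$b$-th copy of $U\times[\pt/T(F)]$. For a ULA complex $A$ on $\Bun_G$, put
\[
c_A(b):=e_b^*\cc(A)\in M:=\Dist(U\times[\pt/T(F)]).
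\]
By Sections~\re{cc}(c),(d), the restriction of $\cc(A\boxtimes_{\C{B}}\C{S}_V)$ to the $\la$-th copy in \rl{chart}(b)
is $\dim V[\la]\cdot\In(p_1)^*\cc(A)$. By Section~\re{cc}(a), the class $e^*\cc(\sT_VA)$ is the sum of these
restrictions. Thus
\begin{equation} \label{Eq:conv}
c_{\sT_VA}(b)=\sum_{\la\in X_*(T)}\dim V[\la]\cdot c_A(b+\la)\qquad\text{for all }b\in X_*(T)_{\Gm}.
\end{equation}
\end{Emp}

We need to interpret $c_A(b)$ only for $b\in A_{\gm}$. Fix Haar measures $dg$ on $G(F)$ and $dt$ on $T(F)$ as in
Section~\re{cc}(b), and let $\Delta$ be the Weyl discriminant of $G$.

\begin{Lem} \label{L:char}
There are a $\La$-linear map $\tau:M\to\La$ and functions $\psi_a\in C_c^{\infty}(G(F),\B{Z}[1/p])$, for
$a\in A_{\gm}$, with $\psi_a$ independent of $\La$, such that

\smallskip

(a) $\tau(c_A(a))=\Tr(\psi_a\,dg,i^*A)$ for every ULA complex $A$ on $\Bun_G$;

\smallskip

(b) $\lan f,\psi_a\,dg\ran=\int_Uf(\iota_a(t))\,|\Delta(t)|\,dt$ for every $f\in\Theta(G(F))$.
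\end{Lem}

\begin{proof}
For $c\in M$, let $c^U$ be its pullback along the $T(F)$-torsor $U\to U\times[\pt/T(F)]$, and put
$\tau(c):=c^U(1_U)$.

In the notation of Section~\re{stconj}(a), the torsor with class $a$ is $gT\subseteq G$. It induces the trivial
$G$-torsor, on which $T$ acts through $\iota_a$. So $e_a$ is induced by $\iota_a$, and it identifies
$U\times[\pt/T(F)]$ with $[\Omega_a/G(F)]\subseteq\In(\Bun_G^1)$, where $\Omega_a$ is the open set of
$G(F)$-conjugates of elements of $\iota_a(U)$. The fiber product of $U$ and $\Omega_a$ over this stack is
$G(F)\times U$. It maps to $U$ by the projection, and to $\Omega_a$ by the $T(F)$-torsor
\[
r_a:G(F)\times U\lra\Omega_a,\qquad(x,t)\mapsto x\iota_a(t)x^{-1}.
\]
Let $K\subseteq G(F)$ be an open pro-$p$ subgroup of volume one, and let $\psi_a$ be the integral of
$1_{K\times U}$ along the fibers of $r_a$. Then part~(b) is the Weyl integration formula.

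Let $c^{\Omega}$ be the pullback of $c\in M$ to $\Omega_a$. The distributions $c^U$ and $c^{\Omega}$ have the same
pullback to $G(F)\times U$, namely the pullback of $c$ with respect to $dg\,dt$. Evaluating it on $1_{K\times U}$, we
get $c^U(1_U)=c^{\Omega}(\psi_a)$. For $c=c_A(a)$ this is part~(a), by Sections~\re{cc}(a),(b).
\end{proof}

\begin{Emp}
\begin{proof}[Proof of \rp{van}]
We may assume that $f=\chi_{\pi}$ with $\pi$ irreducible and supercuspidal. Write $h=\sum_kn_k\Tr(-,V_k)$. After
scaling $h$ and enlarging $\C{O}$, all $n_k$ and all $\lan a,Y\ran$ lie in $\C{O}$.

\smallskip

{\bf Step 1.} Suppose that the central character of $\pi$ takes values in $\ov{\B{Z}}_{\ell}^{\times}$. Then, for
$\C{O}$ large enough, $\pi$ is obtained by extension of scalars from an admissible torsion free representation $L$
over $\C{O}$ \cite[II.4.12]{Vi}.

The function $\sum_a\lan a,Y\ran^{-1}\lan a,-\ran$ on $\fK_{\gm}$ is supported on $Y$, so its product with $h$ is zero.
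In the group ring $\C{O}[X_*(T)_{\Gm}]$, this reads
\[
\sum_{a,k,\la}\lan a,Y\ran^{-1}n_k\dim V_k[\la]\cdot[a+\la]=0.
\]
Put $A:=i_!(L/\ell^n)$, and apply the linear map $[b]\mapsto\tau(c_A(b))$. By \form{conv} and \rl{char}(a), we find
that the element
\[
\sum_{a,k}\lan a,Y\ran^{-1}n_k\Tr(\psi_a\,dg,V_k(L))\in\C{O}
\]
vanishes modulo $\ell^n$. Here we used that $V_k(L)$ is admissible, with reduction $V_k(L/\ell^n)$. As $n$ is
arbitrary, this element is zero. Extending scalars to $\qlbar$ and using \rl{char}(b), we get
\[
\int_U\sum_{a\in A_{\gm}}\lan a,Y\ran^{-1}(\sT_hf)(\iota_a(t))\,|\Delta(t)|\,dt=0.
\]
For small $U$ the integrand is constant, so $(\sT_hf)(\gm,Y)=0$.

\smallskip

{\bf Step 2.} In general, put $G^{\ab}:=G/G^{\der}$. As $Z(G)\to G^{\ab}$ is an isogeny, there is an unramified
character $\theta$ of $G^{\ab}(F)$ such that Step~1 applies to $\pi\otimes\theta$. Since $\theta$ is constant on
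stable classes, it remains to see that $V(\pi\otimes\theta)\simeq V(\pi)\otimes\theta$ for each $V=V_k$.

These complexes are computed on the open part of $\Hck$ where both $E_1$ and $E_2$ lie in $\Bun_G^1$. The
$G^{\ab}$-bundles induced by $E_1$ and $E_2$ differ by the fixed bundle $P_{\ov{\mu}}$, where
$\ov{\mu}\in X_*(G^{\ab})$ is the image of $\mu$. As $Z(\wh{G})^{\Gm}$ acts trivially on $V$, the class of $\ov{\mu}$ in
$X_*(G^{\ab})_{\Gm}$ is zero, so $P_{\ov{\mu}}$ is trivial. Thus $p_1^*\theta\simeq p_2^*\theta$, and the projection
formula finishes the proof.
\end{proof}
\end{Emp}

\begin{Emp}
{\bf Remark.} If $\gm$ is elliptic, then $\fK_{\gm}$ is finite, and all weights of $V$ map into $A_{\gm}$. In this case
\form{conv} yields $\chi_{V(\pi)}(\gm)=\sum_{\la}\dim V[\la]\,\chi_{\pi}(\la\gm)$. This is the formula of \cite{HKW} in
the form \cite[(4.1)]{KV}, so our choice of sign is the one made there.
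\end{Emp}

\section{Proof of \rp{res}} \label{S:res}

\begin{Emp}
{\bf Proof of part (a)} (compare \cite[Section~5]{Ka}).
By \cite[Theorem~IX.6.1]{FS}, the parameter of $\pi_1$ projects to that of $\pi$, so it has a representative
$\varphi_1$ lifting $\varphi$. The map $\ov{S}_{\varphi_1}\to\ov{S}_{\varphi}$ is injective, as both groups embed in
$\wh{G}^{\ad}$.

Let $s\in\wh{G}_1$ lift an element of $S_{\varphi}$. Then $s\varphi_1s^{-1}=z\varphi_1$ for a cocycle
$z:W_F\to\wh{R}$, which becomes a coboundary in the torus $\wh{Z}_1=\wh{G}_1/\wh{G}_1^{\der}$. By the Langlands
correspondence for tori, the character of $R(F)$ attached to $z$ is trivial on the image of $Z_1(F)$, which is all
of $R(F)$. So $z$ is a coboundary, and some element of $s\wh{R}$ centralizes $\varphi_1$. \qed
\end{Emp}

For part~(b) we express $\delta\star\pi$ through Hecke operators. The method is V.~Lafforgue's construction of
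excursion operators from functions \cite{La}, applied to matrix-valued functions. For a related
compatibility of spectral actions, see \cite[Proposition~2.29]{BHN}. We use the same group $Q$ for $G$ and $G_1$,
and view $\varphi$ as a homomorphism to $\C{G}$.

\begin{Lem} \label{L:exc}
Let $V\in\Rep(\C{G})$ and $\epsilon\in\End_{S_{\varphi}}(V)$. There are a finite set $I$, a representation $V'$ of
$\C{G}^I$, an element $w\in W_F^I$, and $\wh{G}$-equivariant maps $x:V\to V'$ and $y:V'\to V$ such that
$\epsilon=y\circ\varphi(w)\circ x$.
\end{Lem}

\begin{proof}
Since $\varphi$ is semisimple, it has finite image on inertia, and the Zariski closure of $\varphi(W_F)$ is
reductive. Choose $w_1,\ldots,w_m\in W_F$ whose images generate $\varphi(W_F)$. The tuple
$u:=(\varphi(w_k))_k\in\C{G}^m$ has stabilizer $S_{\varphi}$ in $\wh{G}$, and its $\wh{G}$-orbit is closed by
Richardson's theorem \cite{Ri}. So $\epsilon$ defines an equivariant map from this orbit to $\End(V)$. By complete
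reducibility, it extends to a $\wh{G}$-equivariant regular map $\wt{\epsilon}:\C{G}^m\to\End(V)$ with
$\wt{\epsilon}(u)=\epsilon$.

Let $N\subseteq\qlbar[\C{G}^m]$ be a finite-dimensional subspace which is stable under left and right translations
and contains the matrix entries of $\wt{\epsilon}$. Then $V':=V\otimes N$ is a representation of
$\C{G}\times\C{G}^m\times\C{G}^m$, consisting of $V$-valued functions on $\C{G}^m$. Put
$x(v):=\wt{\epsilon}(-)v$, and let $y$ be the evaluation at $1$. Finally, take $w:=(1,1,(w_k)_k)$, so that
$\varphi(w)$ is the right translation by $u$.
\end{proof}

\begin{Emp}
{\bf Proof of part (b).}
(i) Let $V\in\Rep(\C{G}^I)$, and denote its pullback to $(\wh{G}_1\rtimes Q)^I$ by the same letter. Consider the map
of Hecke stacks with $I$ legs
\[
r:\Hck^I_G\lra\Hck^I_{G_1}\times_{p_2,\Bun_{G_1}}\Bun_G.
\]
By the compatibility of geometric Satake with $\eta$, the functor $r_{\natural}$ takes the kernel of $\sT_V$ for $G$
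to the pullback of the kernel for $G_1$, naturally in $V$ and compatibly with fusion
\cite[proof of Theorem~IX.6.1]{FS}. The projection formula for $r$ and base change along
$\eta:\Bun_G\to\Bun_{G_1}$ now give $\sT_V\eta^*\simeq\eta^*\sT_V$. (This step is the same as in
\cite[Claim~5.3]{KV}.)

\smallskip

(ii) The reductions to $G$ of the trivial $G_1$-bundle are parametrized by $R(F)$, on which $G_1(F)$ acts
transitively. Hence $\eta^{-1}(\Bun^1_{G_1})=\Bun_G^1$, and $\eta^*i_!\pi_1\simeq i_!\pi$. By~(i), we get isomorphisms
\begin{equation} \label{Eq:res}
V(\pi_1)|_{G(F)}\simeq V(\pi),
\end{equation}
which are $W_F^I$-equivariant and natural for $\wh{G}$-equivariant maps.

\smallskip

(iii) Let $\delta\in\Rep(\ov{S}_{\varphi})$. As $S_{\varphi}$ is reductive, $\delta$ is the image of an idempotent
$\epsilon\in\End_{S_{\varphi}}(V)$ for some $V\in\Rep(\C{G})$. Write $\epsilon=y\circ\varphi(w)\circ x$ as in \rl{exc}.
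By \form{taut}, the complex $\delta\star\pi$ is the image of the idempotent
\[
V(\pi)\overset{x}{\lra}V'(\pi)\overset{w}{\lra}V'(\pi)\overset{y}{\lra}V(\pi).
\]
Since $\varphi_1(w)$ acts on $V'$ as $\varphi(w)$, the same composition for $\pi_1$ cuts out $\delta\star\pi_1$. So
\form{res} gives $(\delta\star\pi_1)|_{G(F)}\simeq\delta\star\pi$.

As $G_1(F)=Z_1(F)G(F)$, it follows that $\chi_{\delta\star\pi_1}$ and $\chi_{\delta\star\pi}$ agree on $G^{\sr}(F)$. It
remains to write $1_{[\ka]}$ as a linear combination of the functions $\Tr(-,\delta)$. \qed
\end{Emp}

\end{document}
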